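\documentclass[aps,prl,twocolumn,amsfonts,amsmath,amssymb,10pt]{revtex4-1}
\newcommand\cN{{\mathcal N}}
\newcommand\cM{{\mathcal M}}
\newcommand\cV{{\mathcal V}}
\newcommand\bC{{\mathbb C}}
\newcommand\gf{\mathfrak{g}}
\newcommand\af{\mathfrak{a}}
\newcommand\tf{\mathfrak{t}}
\newcommand\zf{\mathfrak{z}}
\newcommand\suf{\mathfrak{su}}
\newcommand\uf{\mathfrak{u}}
\newcommand\Tor{{\rm Tor}}
\newcommand\Harm{{\rm Harm}}

\begin{document}
\title{Moment map relations and all-order unitarity bounds in $\cN=2$ SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we extend the unitarity constraints on flavor symmetries of four-dimensional $\cN=2$ SCFTs from squares of moment maps to polynomials of any degree in any representation, with no assumption on the rest of the spectrum. Moment maps with $k_{4d}>2h^\vee$ are shown to be algebraically independent. At $k_{4d}=2h^\vee$ all relations among them come from Casimirs. Any other relation bounds the central charges from above: for simply-laced $\gf$, one of degree $n$ implies $k_{4d}\leqslant 2h^\vee(n-1)/n$ and, given a unique stress tensor, $12c_{4d}\leqslant(n-1)\dim\gf$. Infinitely many Argyres--Douglas theories saturate both bounds. For a symplectic Higgs branch we deduce that the higher Casimirs of critical factors are tied together, and that saturation of the Sugawara bound limits the rank of the flavor group.
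\end{abstract}

\maketitle

\section{Introduction}

The Schur operators of a four-dimensional $\cN=2$ SCFT form a vertex operator algebra (VOA) \cite{BLLPRvR}, in which unitarity prescribes the signs of norms. For products of two currents or stress tensors this gives the bounds of \cite{BLLPRvR,LRS,LL} and, for reductive flavor groups, the constraints of Beem \cite{Beem} that are our starting point. The sign rule has since been axiomatized as graded unitarity \cite{ABLR,BG}. Higher-order constraints were found in \cite{ABLR,BK,Kulkarni}, but there the VOA is taken to be of Virasoro, affine or $\mathcal W_3$ type, and the $R$-charges of composite operators are assumed. In a general theory a product of three or more currents mixes with operators about which nothing is known.

We will see that, on the Higgs chiral ring, these unknown operators contribute with a definite sign. This yields an inequality valid in every degree. To use it we pair the chiral ring with an auxiliary module, built to detect a given relation, and prove that a Koszul homology group of the pair vanishes.

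The vanishing argument is of Bochner--Nakano type, as in loop algebra cohomology \cite{GL,Teleman}. Its closest relative is the K\"ahler structure found by Beem and Garner on the BRST complex of a conformal gauging \cite{BG}. Here we work away from the conformal level, and the auxiliary modules need not come from any SCFT or VOA.

\section{Review of quadratic flavor bounds}

Let $G$ be a compact connected group of flavor symmetries, not necessarily the full one. Its complexified Lie algebra is $\gf=\oplus_i\gf_i$, with each $\gf_i$ simple or $\uf(1)$. In an orthonormal Hermitian basis, with long roots of squared length two, the currents obey
\begin{equation}\label{eq:KM}
[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+m\,k_a\delta^{ab}\delta_{m+n,0}~.
\end{equation}
Here $k_a=k_i=-\frac12k_{4d,i}<0$ for $a$ in $\gf_i$, and the Virasoro central charge is $c=-12c_{4d}$. The quadratic Casimir $C$ equals $C_\lambda=(\lambda,\lambda+2\rho)$ on the representation of highest weight $\lambda$, and $2h^\vee$ on the adjoint. We put $d_i=\dim\gf_i$ and
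\begin{equation}
\kappa_i=k_i+h_i^\vee~.
\end{equation}
As in \cite{Beem}, a factor is \emph{sub-critical}, \emph{critical} or \emph{super-critical} according as $\kappa_i$ is positive, zero or negative. Every $\uf(1)$ is super-critical.

Let $\mu^a$ be the moment maps and $\mu_i^2$ the quadratic singlet of $\gf_i$ in the Higgs chiral ring. For a theory with a unique stress tensor, the Gram matrix of the $\mu_i^2$ was computed in \cite{Beem}. Its positivity gives the following.
\begin{itemize}
\item[(Q1)] At most one factor is sub-critical, and none is if some factor is critical.
\item[(Q2)] If a factor is sub-critical then $c\geqslant\sum_ik_id_i/\kappa_i$. Equality implies $\sum_i\mu_i^2/\kappa_i=0$.
\item[(Q3)] The operator $\mu_i^2/(k_id_i)$ is the same for all critical factors.
\end{itemize}
We will assume a unique stress tensor only where we invoke one of these.

\section{All-order flavor bounds}

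Let $H$ be the Higgs chiral ring and $S=\oplus_jS^j$ the ring of polynomials on $\gf$, with $S_+$ its part of positive degree. Evaluation on the moment map makes $H$ an $S$-module. The kernel $I$ of $S\to H$ is the ideal of relations among moment maps.

Let $P$ denote the list of basic Casimir polynomials, counting a $\uf(1)$ generator as one of them, so that $S^G=\bC[P]$. We use three theorems of Kostant \cite{Kostant}.
\begin{itemize}
\item[(K1)] $P$ is a regular sequence, and it generates the ideal $(P)$ of the nilpotent cone.
\item[(K2)] Multiplication gives $S\cong\Harm\otimes S^G$, where $\Harm$ is the space of harmonic polynomials.
\item[(K3)] For irreducible $E$, the space $(E\otimes\Harm)^G$ has a finite basis, which is linearly independent over $S$.
\end{itemize}

\subsection{Positivity on the chiral ring}

The Schur operators of zero $U(1)_r$ charge decompose into finite-dimensional spaces $\cV_{h,R}$, where $h-R$ is a non-negative integer. The Higgs chiral ring is $H=\oplus_R\cV_{R,R}$, and $\cV_{0,0}=\bC$. Our physical input consists of two standard facts \cite{BR,ABLR,BG}.

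First, $J_n^a$ raises $R$ by at most one, and does not raise it if $n\geqslant0$. On $H$, the raising part of $J^a_{-1}$ is multiplication by $\mu^a$, which we call $A^a$.

Second, the four-dimensional inner product is positive definite and makes the $\cV_{h,R}$ orthogonal. It differs from the invariant Hermitian form of the VOA by a sign that alternates with $R$, so
\begin{equation}\label{eq:adjoint}
(J^a_n)^\dagger=e^{-i\pi R}J^a_{-n}\,e^{i\pi R}~.
\end{equation}

Taking adjoints of the first fact, $J_{-1}$ cannot lower $R$, and $J_1$ lowers it by at most one. On $H$ we therefore have
\begin{equation}
J^a_{-1}=A^a+B^a~,\qquad J_1^a=-D^a~,
\end{equation}
where $D^a=(A^a)^\dagger$ preserves $H$ and $B^a$ maps $\cV_{R,R}$ to $\cV_{R+1,R}$. The unknown operators sit in the image of $B^a$. For $u,v\in H$, \eqref{eq:adjoint} gives
\begin{equation}
\langle u,J^a_1J^b_{-1}v\rangle=\langle B^au,B^bv\rangle-\langle A^au,A^bv\rangle~.
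\end{equation}
Writing $Q^a=J_0^a$, the commutator \eqref{eq:KM} now says that
\begin{equation}\label{eq:Theta}
\Theta^{ab}\equiv[D^a,A^b]+k_a\delta^{ab}+if^{abc}Q^c
\end{equation}
equals $(B^a)^\dagger B^b$. Hence, for any $w_a\in H$,
\begin{equation}\label{eq:positive}
\sum_{a,b}\langle w_a,\Theta^{ab}w_b\rangle=\Big\|\sum_aB^aw_a\Big\|^2\geqslant0~.
\end{equation}

This property makes sense without a VOA. Let $M$ be a graded $G$-equivariant $S$-module, bounded below, with finite-dimensional and mutually orthogonal graded pieces for an invariant inner product. Define $A^a$, $D^a$, $Q^a$ and $\Theta$ as above. We call $M$ \emph{positive at level $k$} if $\Theta\geqslant0$ on $\gf\otimes M$.

If $M$ is positive at level $k'$, then $M\otimes H$, with multiplication operators $A^a\otimes1-1\otimes A^a$, is positive at level $k+k'$. Indeed, the operators \eqref{eq:Theta} add.

\subsection{A vanishing theorem}

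Realize $\Lambda^\bullet\gf$ with fermionic oscillators $\psi_a,\psi_a^\dagger$, on which $\gf$ acts by $Q^c_\Lambda=-if^{abc}\psi^\dagger_a\psi_b$. The Koszul complex of a positive module is its tensor product with $\Lambda^\bullet\gf$, with differential $\partial=A^a\psi_a$. By \eqref{eq:Theta}, the Laplacian $\Delta=\{\partial,\partial^\dagger\}$ is
\begin{equation}\label{eq:Laplacian}
\begin{split}
\Delta&=N+\psi_a^\dagger\psi_b\,[D^a,A^b]\\
&=N+\psi_a^\dagger\Theta^{ab}\psi_b-\sum_ik_ip_i+Q_\Lambda^cQ^c~.
\end{split}
\end{equation}
Here $N=A^aD^a$, and $p_i$ counts the fermions along $\gf_i$. The first two terms of the last line are non-negative.

Apply this to $M\otimes H$, whose Koszul homology is $\Tor^S_\bullet(M,H)$. On a $G$-singlet $Q$ acts as $-Q_\Lambda$, so on singlet one-chains along $\gf_i$ the last term equals $-2h_i^\vee$. With $\kappa_i'=k_i'+h_i^\vee$, a singlet one-chain with components $w_i\in\gf_i\otimes M\otimes H$ thus obeys
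\begin{equation}\label{eq:Nakano}
\langle w,\Delta w\rangle\geqslant-\sum_i(\kappa_i+\kappa_i')\,\|w_i\|^2~.
\end{equation}
The complex is finite-dimensional in each total degree, so every homology class has a representative in $\ker\Delta$. Consequently
\begin{equation}\label{eq:vanishing}
\Tor_1^S(M,H)^G=0\quad\text{if all }\kappa_i+\kappa_i'<0~.
\end{equation}

\subsection{Test modules}

We now construct positive modules for a simple $\gf$. Fix an irreducible representation $E$, a real number $\kappa'$, and a real number $y\geqslant-\frac12C_E$. On the degree $m$ part of the free module $E\otimes S$ define
\begin{equation}\label{eq:Z}
Z=\tfrac12C-\kappa'm+y~.
\end{equation}
Let $U\subset E\otimes S$ be the submodule generated by all irreducible components with $m\geqslant1$ and $Z\leqslant0$, and put $M=(E\otimes S)/U$. We claim that \emph{$M$ has an inner product for which it is positive at level $k'=\kappa'-h^\vee$}.

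We will arrange that $N=Z$ on $M_m$ for all $m\geqslant1$. Then $\delta\equiv Z-N$ is a non-negative constant on each $M_m$: it is $\frac12C_E+y$ on $M_0=E$ and zero otherwise.

Extend $Z$ to $\Lambda^p\gf\otimes M_m$ by using the total Casimir and the total degree $m+p$ in \eqref{eq:Z}. The extension commutes with $\partial$ and $\partial^\dagger$. Expressing $Q_\Lambda^cQ^c$ through Casimirs, \eqref{eq:Laplacian} becomes
\begin{equation}\label{eq:DZ}
\Delta-Z=\psi_a^\dagger\Theta^{ab}\psi_b-\delta+\big(p\,h^\vee-\tfrac12C_\Lambda\big)~,
\end{equation}
where $C_\Lambda=Q_\Lambda^cQ_\Lambda^c$. The last bracket vanishes for $p=1$. For $p=2$ it is non-negative, since by the Jacobi identity it is a positive multiple of $b^\dagger b$, with $b:\Lambda^2\gf\to\gf$ the Lie bracket.

Start from an invariant inner product on $E$. Suppose inner products have been chosen on $M_0,\dots,M_m$ such that $\Theta\geqslant\delta$ on $\gf\otimes M_{m-1}$, a condition that is empty for $m=0$. Decompose orthogonally
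\begin{equation}
\gf\otimes M_m=\partial(\Lambda^2\gf\otimes M_{m-1})\oplus L_+\oplus L_-~,
\end{equation}
with $Z>0$ on $L_+$ and $Z\leqslant0$ on $L_-$. By the definition of $U$, the map $\partial$ annihilates $L_-$ and sends $L_+$ isomorphically onto $M_{m+1}$. Define the inner product on $M_{m+1}$ by
\begin{equation}
\|\partial w\|^2=\langle w,Zw\rangle~,\qquad w\in L_+~.
\end{equation}
Then $N=\partial\partial^\dagger=Z$ on $M_{m+1}$, as required. Moreover $\Delta=Z$ on $L_+$, and $\Delta=0\geqslant Z$ on $L_-$.

On the remaining summand, $\partial^\dagger$ is an injection into $\Lambda^2\gf\otimes M_{m-1}$ that commutes with $\Delta$ and $Z$. There the inductive hypothesis gives $\psi^\dagger_a\Theta^{ab}\psi_b\geqslant2\delta$, so \eqref{eq:DZ} implies $\Delta-Z\geqslant\delta\geqslant0$. Therefore $\Delta\geqslant Z$ on all of $\gf\otimes M_m$. By \eqref{eq:DZ} with $p=1$, this is the statement $\Theta\geqslant\delta$ on $\gf\otimes M_m$. The induction is complete and the claim follows.

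\subsection{Super-critical and critical factors}

Suppose $\gf=\gf_c\oplus\gf_s$, with all factors of $\gf_c$ critical and all factors of $\gf_s$ super-critical. We split $S=S_c\otimes S_s$ and $P=(P_c,P_s)$ accordingly.

Consider singlet relations first. For each simple factor take the test module with $E=\bC$ and $\kappa'=y=0$. Since $Z=\frac12C$, this is the quotient of the polynomial ring by the Casimirs. For each $\uf(1)$ take $\bC$, which is positive at level zero. The tensor product is $M=S/(P)$, positive with all $\kappa_i'=0$. Put $\cM=M\otimes H$. By \eqref{eq:Nakano}, a singlet one-chain in $\ker\Delta$ has no component along $\gf_s$.

Now examine the Koszul complex for $\gf_s$ alone, with coefficients in
\begin{equation}
\cM/\partial(\gf_c\otimes\cM)=\big(S_s/(P_s)\big)\otimes\big(H/P_cH\big)~.
\end{equation}
A singlet one-cycle of this complex lifts to a singlet cycle $w_s+w_c\in\gf\otimes\cM$. The lift is an element of $\ker\Delta$ plus a boundary. Taking components along $\gf_s$ shows that the original cycle is a boundary. Thus
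\begin{equation}
\Tor_1^{S_s}\big(S_s/(P_s),H/P_cH\big)^G=0~.
\end{equation}
By (K1), the Koszul complex of $P_s$ resolves $S_s/(P_s)$, so this group equals $\Tor_1^{\bC[P_s]}(\bC,H^G/P_cH^G)$. A graded module bounded below with vanishing $\Tor_1$ is free. Hence $H^G/P_cH^G$ is free over $\bC[P_s]$, and in particular
\begin{equation}\label{eq:singlets}
F(P_c,P_s)\in I\quad\Longrightarrow\quad F(0,P_s)\equiv0~.
\end{equation}

For non-singlet relations, let $\gf$ for the moment be a single simple factor with $\kappa\leqslant0$. Let $E$ be a non-trivial irreducible representation and $\phi_1,\dots,\phi_l$ a homogeneous basis of $(E\otimes\Harm)^G$, of degrees at most $n$. Take $\kappa'=-\epsilon$ and $y=-\epsilon n$, where $\epsilon>0$ and $2\epsilon n$ is smaller than every non-zero Casimir eigenvalue.

Then $Z=\frac12C-\epsilon(n-m)$ is non-positive exactly on the singlets with $m\leqslant n$. By (K2) and (K3), $U$ is the free module with basis $\phi_j$. For any test module,
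\begin{equation}\label{eq:Tor}
\Tor_1^S(M,H)=\ker\big(U\otimes_SH\to E\otimes H\big)~.
\end{equation}
So \eqref{eq:vanishing} says that $\sum_j\phi_j(\mu)u_j=0$ with $u_j\in H^G$ forces all $u_j=0$. As $E$ was arbitrary, the multiplication map
\begin{equation}\label{eq:harm}
\Harm\otimes H^G\longrightarrow H
\end{equation}
is injective. Applying this to one simple factor after another, it is injective for the whole of $\gf_c\oplus\gf_s$. By (K2), $I=\Harm\otimes I^G$. Together with \eqref{eq:singlets}, this establishes two general principles.
\begin{quote}
\emph{The moment maps of any collection of super-critical factors obey no polynomial relation of any degree.}
\end{quote}
\begin{quote}
\emph{If critical factors are included, all relations are generated by relations among Casimirs, and each of these becomes trivial when the critical Casimirs are set to zero.}
\end{quote}

\subsection{Sub-critical factors}

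Let $\gf$ be one simple factor, at any level. We consider relations whose coefficients may be other singlet operators,
\begin{equation}\label{eq:relation}
\phi(\mu)+\sum_j\phi_j(\mu)\,u_j=0~.
\end{equation}
Here $\phi,\phi_j\in(E\otimes S)^G$ have degrees $n$ and $n_j<n$, the representation $E$ is non-trivial and irreducible, and $u_j\in H^G$ has degree $n-n_j$. We call $\phi$ the leading term.

Put $\kappa_+=\max(\kappa,0)$, and let $I_\kappa\subset S$ be the ideal generated by all irreducible components of the $S^j$, $j\geqslant1$, that satisfy
\begin{equation}\label{eq:low}
C\leqslant2\kappa_+\,j~.
\end{equation}
We will show that the components of $\phi$ lie in $I_\kappa$.

Suppose they do not. The Casimir spectrum is discrete, so we can pick $\tilde\kappa>\kappa_+$ such that $C\leqslant2\tilde\kappa j$ is equivalent to \eqref{eq:low} for all $1\leqslant j\leqslant n$. The components of $\phi$ are not among the generators of $I_\kappa$, so $C_E>2\tilde\kappa n$. We may therefore form the test module with $\kappa'=-\tilde\kappa$ and $y=-\tilde\kappa n$, for which
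\begin{equation}
Z=\tfrac12C-\tilde\kappa(n-m)~.
\end{equation}
All singlets of degree $1\leqslant m\leqslant n$ belong to $U$, including $\phi$ and the $\phi_j$. By \eqref{eq:relation}, the singlet
\begin{equation}
\xi=\phi\otimes1+\sum_j\phi_j\otimes u_j\in U\otimes_SH
\end{equation}
lies in the kernel \eqref{eq:Tor}. Since $\kappa+\kappa'<0$, \eqref{eq:vanishing} gives $\xi=0$. Projecting $H$ onto its degree zero part, we find $\phi\in S_+U$.

Thus $\phi$ is a sum of products of elements of $S^j$ with generators of $U$ of degree $n-j$, where $1\leqslant j<n$. These generators have $C\leqslant2\tilde\kappa j$. As $\phi$ is a singlet, we may take the factors from $S^j$ in the dual representations, which have the same Casimir. Those factors are generators of $I_\kappa$, which is a contradiction. We have proved:
\begin{quote}
\emph{The leading term of every non-singlet moment map relation lies in the ideal $I_\kappa$.}
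\end{quote}

Since $I_\kappa$ grows with $\kappa$, a relation bounds $\kappa$ from below and hence $k_{4d}=2h^\vee-2\kappa$ from above. To make this explicit, call \eqref{eq:relation} a \emph{non-Casimir relation} if $\phi$ does not vanish on the nilpotent cone. Let $e$ be a nilpotent element with $\phi(e)\neq0$, conjugated so that the semisimple element $x$ of its $\mathfrak{sl}_2$ triple is dominant.

Some generating component $V_\lambda\subset S^j$ of $I_\kappa$, with $j\leqslant n$, must be non-zero at $e$. Singlets vanish at $e$, so $\lambda\neq0$. Evaluation at $e$ is a non-zero functional on $V_\lambda$ of $x$-weight $\pm2j$, so $2j\leqslant(\lambda,x)$. Now \eqref{eq:low} shows that the factor is sub-critical, with
\begin{equation}\label{eq:general}
\kappa\geqslant\inf_{\lambda}\ \frac{(\lambda,\lambda+2\rho)}{\min\{2n,(\lambda,x)\}}~.
\end{equation}
The infimum is over non-zero dominant weights in the root lattice.

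Let $\gf$ be simply laced. Every such $\lambda$ dominates the highest root, so $C_\lambda\geqslant2h^\vee$ and $\kappa\geqslant h^\vee/n$.

There is also a bound independent of $n$. The principal orbit is dense in the nilpotent cone, so we may take $x=2\rho$. Write $\lambda$ as a sum of $m$ roots with $m$ minimal. No two of them have negative inner product, or else their sum would be a root or zero. Hence $(\lambda,\lambda)\geqslant2m$, while $(\lambda,\rho)\leqslant m(h^\vee-1)$. It follows that $C_\lambda\geqslant(\lambda,2\rho)\,h^\vee/(h^\vee-1)$.

Altogether $\kappa\geqslant h^\vee/\nu$, where $\nu=\min(n,h^\vee-1)$. With a unique stress tensor, (Q2) then gives $c\geqslant d(1-h^\vee/\kappa)\geqslant d(1-\nu)$. In four-dimensional terms:
\begin{quote}
\emph{A non-Casimir relation of degree $n$ for a simply-laced factor implies}
\begin{equation}\label{eq:bounds}
k_{4d}\leqslant2h^\vee\,\frac{\nu-1}{\nu}~,\quad c_{4d}\leqslant\frac{\nu-1}{12}\dim\gf~,
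\end{equation}
\emph{the second provided the stress tensor is unique.}
\end{quote}

Both bounds are attained in every degree $n\geqslant2$. For $n<N$ coprime to $N$, the theory $D_n(SU(N))$ has $k_{4d}=2N(n-1)/n$ and $12c_{4d}=(n-1)(N^2-1)$, and its Higgs branch is cut out by the matrix equation $\mu^n=0$ \cite{CDG,SXY}. The case $n=N-1$ shows that the $n$-independent bound is attained as well.

\subsection{Higgs branch geometry}

So far $H$ was not even required to be reduced. In this subsection and the next we add the usual physical hypothesis:
\begin{itemize}
\item[(H)] $H$ is the coordinate ring of an irreducible variety $X$, symplectic on a dense open set, and $\mu$ is a moment map for the action of $G$.
\end{itemize}
Let $Y\subset\gf$ be the closure of $\mu(X)$, whose ideal is $I$. At a generic point $q\in X$, with stabilizer algebra $\gf_q$, we have
\begin{equation}\label{eq:tangent}
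T_{\mu(q)}Y={\rm im}\,d\mu_q=\gf_q^\perp~.
\end{equation}

If all factors are super-critical then $Y=\gf$, so $\gf_q=0$. The fiber of $\mu$ through $q$ contains the orbit of the centralizer of $\mu(q)$, and therefore
\begin{equation}\label{eq:dimension}
\dim_{\bC}X\geqslant\dim\gf+{\rm rank}\,\gf~.
\end{equation}
A free hypermultiplet in the symmetric square of $\uf(N)$ saturates this. For linear actions of simple groups, finiteness of the generic stabilizer is the classical index criterion of \cite{AVE}.

To go further we need a known property of moment maps \cite{Knop,Losev}. If $\tf$ is a Cartan subalgebra and $W$ the Weyl group, then $Y\cap\tf=W\af$ for a \emph{linear} subspace $\af$ that is rational, meaning spanned by weights of $G$.

We recall the argument. Since $Y$ is an irreducible cone, $Y\cap\tf=W\af$ for some irreducible cone $\af$. Let $\zf\supset\af$ be the center of the centralizer of a generic $s\in\af$. That centralizer has finitely many nilpotent orbits, so $Y$ is the closure of the adjoint orbits through $\af+e$ for one nilpotent $e$ in it. At a generic point $\mu(q)=s+e$, the tangent space \eqref{eq:tangent} is $[\gf,s+e]+T_s\af$. The first summand is orthogonal to $\zf$, so $T_s\af$ is the annihilator in $\zf$ of $\gf_q\cap\zf$. The latter is the Lie algebra of a subtorus, so $T_s\af$ is rational. There are only countably many rational subspaces, so $T_s\af$ is constant and the cone $\af$ is linear.

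Take $\gf=\gf_c\oplus\gf_s$ as before. By \eqref{eq:singlets} and \eqref{eq:harm}, $Y$ contains $\tf_s$. Hence $\af=\af_c\oplus\tf_s$, and $I$ is generated by relations among the critical Casimirs alone.

Assume now a unique stress tensor. By (Q3), the quantity $|s_i|^2/(k_id_i)$ takes the same value for all components $s_i$ of a real point of $\af_c$. So $\af_c$ projects injectively to each critical $\tf_i$, and $\af_c\to\tf_i/W_i$ is a finite map. The Casimirs are functions on $\af_c$, so we obtain the all-order version of (Q3):
\begin{quote}
\emph{The eigenvalues of one critical moment map determine those of all the others linearly, up to Weyl transformations. Every Casimir of one is integral over the Casimirs of any other.}
\end{quote}
For three critical $\suf(N)$ factors this gives at least $2(N-1)$ independent relations, where (Q3) gives two. That is the number known in the $T_N$ theory \cite{BTW,MTYY}.

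\subsection{Bound saturation}

Finally, suppose that the stress tensor is unique, that $\gf_0$ is sub-critical, and that (Q2) is saturated. By (Q1) the remaining factors form a super-critical algebra $\gf_s$. On real points of $\af\subset\tf_0\oplus\tf_s$, the relation in (Q2) reads
\begin{equation}\label{eq:null}
\frac{|s_0|^2}{\kappa_0}=\sum_{i\neq0}\frac{|s_i|^2}{|\kappa_i|}~.
\end{equation}
Both projections, $\af\to\tf_0$ and $\af\to\tf_s$, are therefore injective. The second is also surjective, because the moment maps of $\gf_s$ obey no relation. So $\tf_s\cong\af$ embeds in $\tf_0$.

For a simple factor $\gf_i\subset\gf_s$, we can evaluate \eqref{eq:null} on the rational point of $\af$ lying over a root of $\gf_i$. Both squared lengths are then rational, and we conclude:
\begin{quote}
\emph{If the Sugawara bound is saturated, then ${\rm rank}\,\gf_s\leqslant{\rm rank}\,\gf_0$, and $\kappa_i/\kappa_0$ is rational for every simple factor.}
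\end{quote}
For example, a sub-critical $\suf(2)$ cannot saturate (Q2) together with $\uf(1)^2$ or $\suf(3)$, although (Q1)--(Q3) permit this. The rank bound is attained by $\suf(2)\oplus\uf(1)\subset\suf(3)$ at $k=-\frac32$.

\section{Summary and Discussion}

The first three results below hold in any unitary $\cN=2$ SCFT, except that the bound on $c_{4d}$ needs a unique stress tensor.
\begin{itemize}
\item[(i)] Super-critical moment maps are algebraically independent.
\item[(ii)] Relations among critical and super-critical moment maps are generated by Casimir relations, subject to \eqref{eq:singlets}.
\item[(iii)] The leading term of any non-singlet relation lies in $I_\kappa$. A non-Casimir relation forces the factor to be sub-critical and implies \eqref{eq:general}, which for simply-laced factors gives the sharp bounds \eqref{eq:bounds}.
\end{itemize}
The last three use hypothesis (H), and (v) and (vi) also use a unique stress tensor.
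\begin{itemize}
\item[(iv)] A super-critical symmetry is broken to a finite group at a generic point of the Higgs branch, whose dimension obeys \eqref{eq:dimension}.
\item[(v)] The Casimirs of all critical factors are integral over those of any one of them.
\item[(vi)] When the Sugawara bound is saturated, the rank of the sub-critical factor is at least the total rank of the other factors.
\end{itemize}

The bounds of \cite{BLLPRvR,LRS,LL,Beem} involve central charges alone, and their saturation produces a quadratic relation. Those in (iii) are of a different kind: they take a relation of arbitrary degree as input and return upper bounds on central charges. Anomaly matching also constrains central charges from the Higgs branch \cite{STZ}, but it requires knowledge of the low-energy theory there, which (i)--(iii) do not.

Two questions remain open. We have not shown that the linear identification in (v) respects the root systems, which is what would fix the precise class $\mathcal S$ form of the higher Casimir relations. We have also used only the modes $J_{\pm1}$ and $J_0$. Including the other current modes and the Virasoro generators might lead to analogous bounds from relations such as $T^n=0$, which lie outside the Higgs chiral ring.

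\end{document}
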